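\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\ZZZ{\mathbb{Z}}
\newcommand\FFF{\mathbb{F}}
\newcommand\iv{^{-1}}
\newcommand\ld{\backslash}
\newcommand\rd{/}
\newcommand\br[1]{\langle#1\rangle}
\newcommand\FLEX{\mathit{FLEX}}
\newcommand\MB{\mathit{MB}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{Flexibility in All Loop Isotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A loop is universally flexible if all its loop isotopes satisfy
$x\cdot yx = xy\cdot x$. We settle the question of whether such a loop
must be a middle Bol loop. It must if its order is odd.
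In general it need not: there is a counterexample of order $64$,
and one of order $256$ which is isomorphic to all its loop isotopes.
Among loops which are groups modulo a normal nuclear subloop,
finite counterexamples exist exactly in the orders divisible by $64$.
\end{abstract}


\section{Introduction}
\label{sec-intro}

Loops whose isotopes are all flexible were studied in web geometry by
Shelekhov \cite{SH}, and algebraically by Syrbu \cite{SY1,SY2}.
Both authors say ``elastic'' where we say ``flexible''.

\begin{definition}
\label{def-main}
For $r,c$ in a loop $Q$, let $Q_{r,c}$ be the loop on the same set with
product $x\circ y = (x\rd c)(r\ld y)$ and identity element $rc$.
A law is \emph{universal} in $Q$ iff it holds in every $Q_{r,c}$.
Consider the laws
\[
\FLEX:\ x\cdot yx = xy\cdot x \qquad\qquad
\MB:\ (s\rd b)(a\ld s) = s\,((ab)\ld s)\ \ .
\]
$Q$ is \emph{universally flexible} iff $\FLEX$ is universal in $Q$,
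and $Q$ is a \emph{middle Bol loop} iff it satisfies $\MB$.
\end{definition}

Up to isomorphism, the $Q_{r,c}$ are all the loops isotopic to $Q$.
Permutations will act on the right, and $L_x$ and $R_x$ are the
translations $y\mapsto xy$ and $y\mapsto yx$.

\begin{lemma}
\label{lemma-commute}
$Q$ is universally flexible iff $L_r\iv L_{r'}$ commutes with
$R_c\iv R_{c'}$ whenever $rc' = r'c$.
\end{lemma}
\begin{proof}
These two permutations are the left and right translations of
$Q_{r,c}$ by the element $x = rc' = r'c$, and every $x$ can be written
in this way.
\end{proof}

Universal laws arise naturally in a \emph{G-loop}, that is, a loop
isomorphic to all its loop isotopes, since there every law is universal.
The best understood G-loops are the conjugacy closed loops (CC-loops)
of Goodaire and Robinson \cite{GRA}. Kinyon, Kunen, and Phillips
(\cite{KKP}, \S4; see also \cite{GRB}) list several fragments of
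diassociativity, any one of which makes a CC-loop Moufang. These are
the left and right alternative laws, the left and right inverse
properties, the anti-automorphic inverse property (AAIP)
$(xy)\iv = y\iv x\iv$, and the flexible law.

For all of these but the last, it is classical what survives when
conjugacy closure is dropped and only universality is kept
(see \cite{BEL,PF}). The left alternative law and the left inverse
property each give the left Bol loops, their mirrors give the right
Bol loops, and the AAIP gives the middle Bol loops.
For flexibility, Shelekhov \cite{SH} proved by differential geometry
that an \emph{analytic} universally flexible loop is a middle Bol loop
(see also \cite{AS}). The question for abstract loops was left open in
\cite{SY1,SY2}. Kinyon posed the finite case at the conference
Loops~'03, and it is recorded in the problem list \cite{PL}:
is there a finite universally flexible loop which is not middle Bol?

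We show that there is, and that the prime $2$ is responsible.
On the positive side, \emph{every universally flexible loop of odd order
is a middle Bol loop} (Theorem \ref{thm-odd}). No nilpotence or
solvability is assumed. The proof attaches to a loop a graph
carrying three families of involutions, $\alpha_s$, $\mu_s$, and $\beta_s$.
Universal flexibility says that the $\alpha_s$ and $\beta_s$ are
automorphisms of the graph, and $\MB$ says that the $\mu_s$ are
(Theorem \ref{thm-graph}). In odd order, $\mu_s$ turns out to lie in the
dihedral group generated by $\alpha_s$ and $\beta_s$. To see this, we
need to know that a universally flexible loop of odd order has no
involutions, and we prove a weak Lagrange theorem for this purpose
(Theorem \ref{thm-lagrange}).

On the negative side, \emph{there is a universally flexible loop of
order $64$ which is not middle Bol} (Theorem \ref{thm-example}).
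There is even a flexible G-loop of order $256$ without the AAIP
(Theorem \ref{thm-gloop}), in sharp contrast with the situation for
CC-loops.

These examples are groups modulo a normal subloop of the nucleus,
as CC-loops are by a theorem of Basarab \cite{BAS}.
For universally flexible loops of this kind we determine how far
$\MB$ can fail. Its two sides differ by a nuclear element of order at
most $2$, and $(xy)\iv = y\iv x\iv$ holds whenever $x$ or $y$ is a square
(Theorem \ref{thm-defect}). Moreover, a finite counterexample of this
kind has order divisible by $64$ (Theorem \ref{thm-64}), and
every multiple of $64$ occurs. Without the hypothesis on the nucleus,
we do not know whether other even orders are possible.

None of the proofs relies on a computer.


\section{Background}
\label{sec-back}

We shall use $\MB$ in the form of a closure condition.

\begin{lemma}
\label{lemma-closure}
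A loop is middle Bol iff, for all $s$,
\[
ab = a'b' \quad\Longrightarrow\quad
(s\rd b)(a\ld s) = (s\rd b')(a'\ld s)\ \ .
\]
A middle Bol loop has two-sided inverses and the AAIP.
\end{lemma}
\begin{proof}
The right side of $\MB$ depends only on $s$ and $ab$, so $\MB$ implies
the condition. For the converse, take $a' = ab$ and $b' = 1$.
With $s=1$, $\MB$ reads $(1\rd b)(a\ld 1) = (ab)\ld 1$, and the case
$a=1$ of this is $1\rd b = b\ld 1$.
\end{proof}

The next lemma is essentially due to Syrbu \cite{SY1}. Its proof is
short, so we give it.

\begin{lemma}
\label{lemma-powers}
In a universally flexible loop, every element $x$ generates a group, and
$x^i\cdot yx^j = x^iy\cdot x^j$ for all $y$ and all $i,j\in\ZZZ$.
\end{lemma}
\begin{proof}
Put $x^k = 1L_x^k$ for $k \in \ZZZ$. Since $R_x$ commutes with $L_x$,
we have $x^k x = 1R_xL_x^k = x^{k+1}$. So by Lemma \ref{lemma-commute},
$A_i := L_{x^i}\iv L_{x^{i+1}}$ commutes with $R_1\iv R_x = R_x$.
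Now $x^iA_i = x^{i+1}$, and applying powers of $R_x$ gives
$x^kA_i = x^{k+1}$ for all $k$. Since $L_{x^{i+1}} = L_{x^i}A_i$,
induction on $|i|$ yields $x^ix^j = x^{i+j}$.

Lemma \ref{lemma-commute} now shows that each $A_i$ commutes with each
$R_{x^j}\iv R_{x^{j+1}}$. Hence each $L_{x^i}$ commutes with each $R_{x^j}$.
\end{proof}

Every loop isotope of a universally flexible loop is again universally
flexible, so Lemma \ref{lemma-powers} applies to the isotopes too.


\section{Three Families of Reflections}
\label{sec-graph}

\begin{definition}
\label{def-graph}
For a loop $Q$, let $\Gamma(Q)$ be the following bipartite graph on two
disjoint copies of $Q\times Q$. Vertices in the first copy are called
\emph{row pairs} and written $(r,r')$. Vertices in the second are called
\emph{column pairs} and written $[c,c']$. Adjacency is given by
\[
(r,r')\sim[c,c'] \quad\mbox{iff}\quad rc' = r'c\ \ .
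\]
This edge has \emph{first label} $rc$, \emph{middle label} $rc' = r'c$,
and \emph{last label} $r'c'$.
\end{definition}

Fix $s\in Q$. By unique division, every vertex lies on exactly one edge
with first label $s$, and the same is true for middle labels and for
last labels.

\begin{definition}
$\alpha_s$, $\mu_s$, and $\beta_s$ are the involutions of the vertex set
which exchange the two ends of each edge whose first, middle, or last
label, respectively, is $s$.
\end{definition}

\begin{remark}
\label{remark-rename}
In $Q_{r,c}$ we have $(pc)\circ(rq) = pq$. So applying $R_c$ to the entries
of row pairs and $L_r$ to the entries of column pairs is an isomorphism
$\Gamma(Q)\to\Gamma(Q_{r,c})$ which preserves all three labels.
Thus, given $s$ and one vertex $v$, we may pass to an isotope and assume
that $s = 1$ and that the first entry of $v$ is $1$.
\end{remark}

Part (1) of the following theorem restates the familiar description of
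Bol nets by Bol reflections (see Funk and Nagy \cite{FN}).
Part (2) shows that universal flexibility has a description of the same
kind, once one works with pairs.

\begin{theorem}
\label{thm-graph}
For any loop $Q$:
\begin{itemize}
\item[1.] $Q$ is middle Bol iff every $\mu_s$ is an automorphism of $\Gamma(Q)$.
\item[2.] $Q$ is universally flexible iff every $\alpha_s$ is an automorphism
of $\Gamma(Q)$. In this case, so is every $\beta_s$.
\end{itemize}
\end{theorem}
\begin{proof}
An involution is an automorphism iff it takes edges to edges.
Consider an edge $(r,r')\sim[c,c']$, with middle label $t = rc' = r'c$.

For (1): $\mu_s$ takes its ends to $[r'\ld s,\, r\ld s]$ and
$(s\rd c',\, s\rd c)$. These are adjacent iff
$(s\rd c')(r\ld s) = (s\rd c)(r'\ld s)$, which is the condition of
Lemma \ref{lemma-closure}.

For (2): $\alpha_s$ takes its ends to $[d,d']$ and $(p,p')$, where
\[
rd = s = pc\ , \qquad rd' = r'd\ , \qquad pc' = p'c\ \ .
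\]
Let $A = L_r\iv L_p$ and $B = R_c\iv R_d$. Then
\[
tAB = (pc')B = (p'c)B = p'd\ , \qquad
tBA = (r'd)A = (rd')A = pd'\ \ .
\]
So $(p,p')\sim[d,d']$ iff $tAB = tBA$. Here $r,c,s,t$ are arbitrary,
and as $r,c,s$ vary, $(A,B)$ runs through all the pairs of permutations in
Lemma \ref{lemma-commute}. This proves the equivalence.
Finally, reversing the two entries of every vertex is an automorphism
$\iota$ of $\Gamma(Q)$ which interchanges first and last labels, so
$\beta_s = \iota\alpha_s\iota$.
\end{proof}

We need to understand two kinds of dihedral groups generated by these
involutions.

\begin{lemma}
\label{lemma-phi}
Let $Q$ be universally flexible, let $x\in Q$, and let
$\varphi = \alpha_1\alpha_x$. For $n\in\ZZZ$:
\begin{itemize}
\item[1.] $(1,y)\varphi^n = (x^n,\,x^ny)$ and $[1,y]\varphi^n = [x^n,\,yx^n]$.
\item[2.] If a vertex $v$ has the same first entry as $v\varphi^n$,
then $v\varphi^n = v$.
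\end{itemize}
\end{lemma}
\begin{proof}
Let $v_i = (x^i,\,x^iy)$ and $w_j = [x^j,\,yx^j]$. By Lemma
\ref{lemma-powers}, $v_i\sim w_j$, with first label $x^{i+j}$.
So $\alpha_1$ exchanges $v_i$ with $w_{-i}$, and $\alpha_x$ exchanges
$v_i$ with $w_{1-i}$. Thus $v_i\varphi = v_{i+1}$ and
$w_j\varphi = w_{j+1}$, proving (1).
For (2), we may assume by Remark \ref{remark-rename} that the first entry
of $v$ is $1$, and then (1) applies.
\end{proof}

\begin{lemma}
\label{lemma-gamma}
Let $Q$ be universally flexible, let $s\in Q$, and let
$\gamma_j = \alpha_s(\alpha_s\beta_s)^j$. Let $v = (r,r')$ and $c = r\ld s$,
and suppose that $r'c$ has finite order $n$ in $Q_{r,c}$.
If $2j\equiv 1 \pmod n$, then $\gamma_j$ exchanges $v$ with $v\mu_s$.
\end{lemma}
\begin{proof}
By Remark \ref{remark-rename}, assume that $s = 1$ and $v = (1,x)$, where
$x$ has order $n$. Let $v_k = (x^k,\,x^{k+1})$ and $w_l = [x^{-l},\,x^{1-l}]$.
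Then $v_k\sim w_l$, and the three labels of this edge are
$x^{k-l}$, $x^{k-l+1}$, and $x^{k-l+2}$. So
\[
v_k\alpha_1 = w_k\ , \qquad v_k\mu_1 = w_{k+1}\ , \qquad
v_k\beta_1 = w_{k+2}\ \ .
\]
Hence $w_l\alpha_1\beta_1 = w_{l+2}$, and
$v_0\gamma_j = w_{2j} = w_1 = v_0\mu_1$.
Since $\alpha_1$ and $\beta_1$ are involutions, so is $\gamma_j$.
\end{proof}


\section{Loops of Odd Order}
\label{sec-odd}

\begin{theorem}
\label{thm-periodic}
Let $Q$ be universally flexible. If every element of every loop isotope
of $Q$ has finite odd order, then $Q$ is a middle Bol loop.
\end{theorem}
\begin{proof}
Fix $s$. Every vertex $u$ is of the form $v$ or $v\mu_s$ for some row pair $v$.
So by Lemma \ref{lemma-gamma}, there is an odd number $n(u)$ such that
$u\gamma_j = u\mu_s$ whenever $2j\equiv 1 \pmod{n(u)}$.
Given an edge $u\sim u'$, choose $j$ with $2j \equiv 1 \pmod{n(u)n(u')}$.
Then $\mu_s$ agrees at both ends of the edge with $\gamma_j$, which is an
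automorphism by Theorem \ref{thm-graph}(2). Thus $\mu_s$ takes edges to edges,
and Theorem \ref{thm-graph}(1) applies.
\end{proof}

A power-associative loop of odd order can contain involutions,
so for finite loops something remains to be proved.

\begin{theorem}
\label{thm-lagrange}
If a finite universally flexible loop $Q$ has an element $x$ of prime
order $p$, then $p$ divides $|Q|$.
\end{theorem}
\begin{proof}
Let $\varphi = \alpha_1\alpha_x$. On the first entries of column pairs,
$\varphi$ induces the permutation $\theta$ of $Q$ given by
$c\theta = c\iv\ld x$. It is enough to show that $p$ divides the length
of each cycle of $\theta$. Suppose that $c_j = c_0\theta^j$ ($j\in\ZZZ$)
is a cycle whose length $m$ is prime to $p$, and choose $k$ with
$k\equiv 1\pmod p$ and $k\equiv 0\pmod m$.

By Lemma \ref{lemma-phi}, the automorphism $\varphi^k$ takes $(1,y)$ to
$(x,xy)$, and it fixes every column pair with first entry $c_j$.
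Applying it to the edge $(1,y)\sim[c_j,\,yc_j]$, we obtain
\begin{equation}
\label{eq-flat}
x\cdot yc_j = xy\cdot c_j \qquad\mbox{for all } y \mbox{ and } j\ .
\end{equation}
Let $r_j = c_j\iv$, so that $r_jc_j = 1$ and $r_{j-1}c_j = x$.
Taking $y = r_j$ in (\ref{eq-flat}) gives $xr_j\cdot c_j = x$, whence
$xr_j = r_{j-1}$. So $r_0L_x^m = r_{-m} = r_0$.
Apply $R_{c_0}$, which commutes with $L_x$ by (\ref{eq-flat}),
to get $1L_x^m = 1$. Thus $x^m = 1$, a contradiction.
\end{proof}

\begin{corollary}
A universally flexible loop of prime order is a cyclic group.
\end{corollary}

\begin{theorem}
\label{thm-odd}
Every universally flexible loop of finite odd order is a middle Bol loop.
\end{theorem}
\begin{proof}
By Theorem \ref{thm-lagrange}, no loop isotope has an element of order $2$,
so none has an element of even order. Now use Theorem \ref{thm-periodic}.
\end{proof}

\begin{corollary}
A flexible G-loop of odd order is a middle Bol loop, and hence has the AAIP.
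\end{corollary}

``Middle Bol'' cannot be strengthened to ``Moufang'' in
Theorem \ref{thm-odd}; see the end of Section \ref{sec-ex}.


\section{Nuclear Associators}
\label{sec-nuc}

In this section, $N$ is a normal subloop of $Q$ which is contained in the
nucleus, and $G = Q/N$ is a group. When no confusion can arise, we use the
same letter for an element of $Q$ and for its image in $G$.

For $r\in Q$ and $n\in N$, define ${}^rn\in N$ by $rn = ({}^rn)r$.
Since $N$ is nuclear, $n\mapsto{}^rn$ is an automorphism of $N$, and
${}^{rs}n = {}^r({}^sn)$. So the center $M$ of the group $N$ is a left
$G$-module. We write $M$ additively, except inside products in $Q$.

Define $k(r,t,c)\in N$ by $r\cdot tc = k(r,t,c)(rt\cdot c)$.
For $n\in N$ we have
\[
\begin{array}{ll}
k(r,t,cn) = k(r,t,c)\ , \quad & k(r,tn,c) = k(r,t,nc)\ , \\
k(rn,t,c) = k(r,nt,c)\ , \quad & k(nr,t,c) = n\,k(r,t,c)\,n\iv\ .
\end{array}
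\]
As in \cite{KKP}, Lemma 4.2, the first three equations and the normality
of $N$ show that $k$ depends only on the cosets of its arguments, and then
the fourth shows that its values lie in $M$. This $k$ is the $3$-cocycle of
Eilenberg and MacLane \cite{EM}. It is convenient to move it next to $t$:

\begin{definition}
$m : G^3\to M$ is given by $m(r,t,c) = r\iv k(r,t,c)$, using the action of
$G$ on $M$. Thus, in $Q$,
\[
r\cdot tc = (r\cdot m(r,t,c)\,t)\,c\ \ .
\]
Extend $m$ additively to the group ring $\ZZZ G$ in its first and last
arguments. $I$ is the augmentation ideal of $\ZZZ G$, and
$\bar x = x-1 \in I$ for $x\in G$.
\end{definition}

\begin{lemma}
\label{lemma-m}
\mbox{}
\begin{itemize}
\item[1.] $m(u,gh,v) = m(u,g,hv) + g\,m(ug,h,v)$ for $u,v\in I$ and $g,h\in G$.
\item[2.] Let $r,r',c,c',t\in Q$, and put $A = L_r\iv L_{r'}$,
$B = R_c\iv R_{c'}$, and $z = r\cdot tc$. Then $zBA = n\cdot zAB$, where
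$n = r'\,m(r'-r,\,t,\,c'-c) \in M$.
\item[3.] $Q$ is universally flexible iff
$m(a\bar x,\,t,\,\bar xb) = 0$ for all $a,b,x,t\in G$.
\end{itemize}
\end{lemma}
\begin{proof}
Rebracketing $r(g\cdot hc)$ as $(rg\cdot h)c$ in the two possible ways gives
\[
m(r,g,hc) + g\,m(rg,h,c) = g\,m(g,h,c) + m(r,gh,c) + m(r,g,h)\ \ .
\]
A term which does not involve $r$, or does not involve $c$, extends to zero
on $I\times I$. This proves (1).

For (2), $zA = r'\cdot tc = (r'\cdot m(r',t,c)t)c$. Hence
$zAB = r'\cdot(n_1t)c'$, where $n_1 = m(r',t,c) - m(r',t,c')$.
Likewise $zB = r\cdot(n_2t)c'$, where $n_2 = m(r,t,c) - m(r,t,c')$, so that
$zBA = r'\cdot(n_2t)c'$. Finally, $n_2 - n_1 = m(r'-r,\,t,\,c'-c)$.

For (3), the quadruples $(r,r',c,c')$ in $Q$ with $rc' = r'c$ map onto the
quadruples $(a,ax,b,xb)$ in $G$. Now use (2) and Lemma \ref{lemma-commute}.
\end{proof}

For the rest of the section, $Q$ is universally flexible.

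\begin{definition}
For $u,v\in I$ and $t\in G$, $\br{u,t,v}$ is the function $G\to M$ given by
$b\mapsto m(u,t,vb)$. For any $F : G\to M$ and $g\in G$, let
$(gF)(b) = g\,F(b)$ and $(T_gF)(b) = F(gb)$.
\end{definition}

The operators $T_g$ are invertible and commute with the maps $F\mapsto hF$.
The skew symmetry in the next lemma is a linear analog of a basic identity
in Sidki's theory of weak commutativity \cite{SI}.

\begin{lemma}
\label{lemma-skew}
On the functions $\br{u,t,v}$, we have $T_gT_h = T_hT_g = T_{gh}$. Also:
\begin{itemize}
\item[1.] $T_g\br{u,t,v} = \br{u,t,vg} = \br{g\iv u,t,v}$.
\item[2.] $\br{\bar x,t,\bar x} = 0$ and
$\br{\bar x,t,\bar y} = -T_yT_x\iv\br{\bar y,t,\bar x}$.
\item[3.] $\br{\bar x,t,h\bar x} = (T_x-1)\br{\bar x,t,\bar h}$.
\item[4.] $(T_z-1)\bigl(\br{\bar z,g,\bar h} + gT_g\iv\br{\bar z,h,\bar g}\bigr) = 0$.
\end{itemize}
\end{lemma}
\begin{proof}
Lemma \ref{lemma-m}(3), with $x = a\iv sb\iv$, says that
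\[
m(a,t,b) + m(sb\iv,t,a\iv s) = m(a,t,a\iv s) + m(sb\iv,t,b)\ \ .
\]
For fixed $s$ and $t$, the right side is a function of $a$ plus a function
of $b$. So if $*$ is the additive extension of inversion to $\ZZZ G$, then
\begin{equation}
\label{eq-reflect}
m(u,t,v) = -m(sv^*,\,t,\,u^*s) \qquad (u,v\in I)\ \ .
\end{equation}
Using this with $s = 1$ and then with $s = g$ gives
$m(u,t,v) = m(gu,t,vg)$, or equivalently $m(u,t,vg) = m(g\iv u,t,v)$.
It follows that
\[
m(u,t,vgh) = m(h\iv u,t,vg) = m(g\iv h\iv u,t,v) = m(u,t,vhg)\ \ .
\]
Replacing $u$ by $b\iv u$ shows that also $m(u,t,vghb) = m(u,t,vhgb)$.
These equations prove the first assertion and (1).

The first part of (2) is Lemma \ref{lemma-m}(3). For the second,
(\ref{eq-reflect}) gives $\br{\bar x,t,\bar y} = -\br{\bar y^*,t,\bar x^*}$,
while $\bar y^* = -y\iv\bar y$ and $\bar x^* = -\bar xx\iv$.

(3) follows from (1) and (2), since $h\bar x = \bar hx - \bar h + \bar x$.
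Similarly, $\bar zg = z\bar g - \bar g + \bar z$ gives
\[
\br{\bar zg,h,\bar z} = (T_z\iv-1)\br{\bar g,h,\bar z}
= (T_z-1)T_g\iv\br{\bar z,h,\bar g}\ \ .
\]
By Lemma \ref{lemma-m}(1),
$0 = \br{\bar z,gh,\bar z} = \br{\bar z,g,h\bar z} + g\br{\bar zg,h,\bar z}$.
Substituting (3) and the last display, we get (4).
\end{proof}

\begin{definition}
$P(x,y) = \br{\bar x,y,\bar y}$ and $D(x,y) = (T_x-1)P(x,y)$.
\end{definition}

\begin{lemma}
\label{lemma-D}
For all $x,y\in G$:
\begin{itemize}
\item[1.] $T_y$ fixes $P(x,y)$, and both $T_x$ and $T_y$ fix $D(x,y)$.
\item[2.] $D(x,y) = D(xy,y) = D(y,x)$.
\item[3.] $2D(x,y) = 0$ and $D(x^2,y) = 0$.
\end{itemize}
\end{lemma}
\begin{proof}
We specialize Lemma \ref{lemma-skew}(4) in three ways.

First, $(z,g,h) = (y,y,x)$ gives $(T_y-1)\br{\bar y,y,\bar x} = 0$.
By Lemma \ref{lemma-skew}(2), $T_y$ fixes $P(x,y)$, and hence $D(x,y)$.
Since $\overline{xy} = x\bar y + \bar x$, we have $P(xy,y) = P(x,y)$, and so
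$D(xy,y) = (T_xT_y-1)P(x,y) = D(x,y)$.

Second, $(z,g,h) = (x,y,y)$ gives
\begin{equation}
\label{eq-negate}
y\,D(x,y) = -D(x,y)\ \ .
\end{equation}

Third, take $(z,g,h) = (xy,x,y)$. Here
\[
\br{\bar z,x,\bar y} = \br{\bar x,x,\bar y} = -T_yP(y,x)\ , \qquad
\br{\bar z,y,\bar x} = T_x\iv\br{\bar y,y,\bar x} = -P(x,y)\ ,
\]
so that $T_yD(y,x) + xT_x\iv D(x,y) = 0$.
As $T_x$ fixes $D(y,x)$, it must fix $D(x,y)$. This completes (1), and the
equation becomes $D(x,y) = -x\iv D(y,x)$. By (\ref{eq-negate}), with $x$ and $y$
interchanged, the right side is $D(y,x)$. This completes (2).

By (2) and (\ref{eq-negate}), each of $x$, $y$, and $xy$ acts on $D(x,y)$ as
$-1$. Hence $2D(x,y) = 0$. Finally, $P(x^2,y) = (1+T_x\iv)P(x,y)$, so
$D(x^2,y) = (T_x+1)(1+T_x\iv)D(x,y) = 4D(x,y) = 0$.
\end{proof}

\begin{theorem}
\label{thm-defect}
Let $Q$ be universally flexible, and let $N$ be a normal subloop
contained in the nucleus such that $Q/N$ is a group.
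\begin{itemize}
\item[1.] For all $a,b,s\in Q$, there is an $n\in Z(N)$ such that $n^2 = 1$ and
\[
(s\rd b)(a\ld s) = n\cdot s((ab)\ld s)\ \ .
\]
In particular, $Q$ is middle Bol if $Z(N)$ has no element of order $2$.
\item[2.] $(ab)\iv = b\iv a\iv$ whenever $a$ or $b$ is a square.
\end{itemize}
\end{theorem}
\begin{proof}
In Lemma \ref{lemma-m}(2), take $r = a$, $r' = s\rd b$, $c = 1$,
$c' = (ab)\ld s$, and $t = b$. Then $z = ab$ and $zA = zB = s$, so
$zBA = (s\rd b)(a\ld s)$ and $zAB = s((ab)\ld s)$.
In $G$, let $x = a\iv sb\iv$. Then $r'-r = a\bar x$ and
$c'-c = b\iv\bar xb$, so $n$ is a value of the function
$r'\br{\bar x,b,b\iv\bar x}$. Since $\overline{b\iv} = -\bar bb\iv$,
Lemmas \ref{lemma-skew}(3) and \ref{lemma-D}(1) give
\begin{equation}
\label{eq-defect}
\br{\bar x,b,b\iv\bar x} = -(T_x-1)T_b\iv P(x,b) = -D(x,b)\ \ .
\end{equation}
So (1) follows from Lemma \ref{lemma-D}(3).

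For (2), take $s = 1$. By Lemma \ref{lemma-D}(2),
$D(x,b) = D(a\iv,b) = D(b,a\iv)$, and this is $0$ if $a$ or $b$ is a square.
\end{proof}

To bound the order of a counterexample, we compare $G$ with a group of
truncated Magnus series (see \cite{MKS}, Chapter 5).

\begin{definition}
\label{def-Gn}
$A_n$ is the free associative $\FFF_2$-algebra on $X,Y$, modulo all
monomials of degree at least $n$. $G_n$ is the group generated by the units
$1+X$ and $1+Y$ of $A_n$. For $u\in A_n$, the coefficients of $u$ are written
$u_X$, $u_{XY}$, and so on, and $u_i$ is the homogeneous part of $u$ of
degree $i$.
\end{definition}

For $n\ge3$, every $g\in G_n$ satisfies
\begin{equation}
\label{eq-shuffle}
g_{XY} + g_{YX} = g_X\,g_Y\ \ ,
\end{equation}
since this holds for the generators and is preserved by products.
In $A_3$, the squares and the commutator of the generators are $1+X^2$, $1+Y^2$,
and $1+XY+YX$. So $G_3$ consists of all $32$ elements of $A_3$ which have
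constant term $1$ and satisfy (\ref{eq-shuffle}).

\begin{theorem}
\label{thm-64}
If $Q$ is as in Theorem \ref{thm-defect}, and is finite and not middle Bol,
then $64$ divides $|Q|$.
\end{theorem}
\begin{proof}
By (\ref{eq-defect}), there are $x,y\in G$ with $D := D(x,y)\ne0$.
Since $2D = 0$, $|M|$ is even. Map the free group on two letters to $G$ using
$x,y$, and onto $G_3$ using $1+X,1+Y$. Let $K$ be the image in $G_3$ of the
kernel of the first map. Then a subgroup of $G$ maps onto $G_3/K$.
Since $|G|\,|M|$ divides $|Q|$, it suffices to show that $|K|\le2$, and that
$4$ divides $|M|$ if $|K| = 2$.

Let $w$ be a word with $w(x,y) = 1$ in $G$. In the integral group ring of the
free group, modulo the cube of its augmentation ideal,
\[
w - 1 \equiv i\,\bar x + j\,\bar y + \tbinom i2\bar x^2 + \tbinom j2\bar y^2
+ e\,\bar x\bar y + (ij-e)\,\bar y\bar x\ \ ,
\]
where $i,j$ are the exponent sums of $w$ and $e\in\ZZZ$.

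Let $P = P(x,y)$ and $P' = P(y,x)$. Multiplying the first argument of a bracket
on the left by $\bar g$ amounts to applying $T_g\iv-1$. By Lemma \ref{lemma-D},
$\bar x$ acts in this way by $P\mapsto D$ and $P'\mapsto0$, while $\bar y$ acts
by $P\mapsto0$ and $P'\mapsto D$; both annihilate $D$.
Now expand the four zero functions
\[
\br{w-1,y,\bar y}\ ,\quad \br{w-1,y,\bar x}\ ,\quad
\br{w-1,x,\bar y}\ ,\quad \br{w-1,x,\bar x}\ \ ,
\]
using Lemma \ref{lemma-skew}(2). The cube of the augmentation ideal contributes
nothing. After cancelling invertible operators, we find that
\[
iP = \tbinom i2D\ , \qquad jP = eD\ , \qquad
iP' = (ij-e)D\ , \qquad jP' = \tbinom j2D\ \ .
\]
Applying $T_x-1$ to the first equation and $T_y-1$ to the last gives
$iD = jD = 0$. So $i = 2i'$ and $j = 2j'$ for integers $i',j'$, and
\begin{equation}
\label{eq-four}
2i'P = i'D\ , \qquad 2j'P = eD\ , \qquad 2i'P' = eD\ , \qquad 2j'P' = j'D\ \ .
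\end{equation}
The image of $w$ in $G_3$ is $1 + i'X^2 + j'Y^2 + e(XY+YX)$. So $K$ may be
identified with a subspace of $\FFF_2^3$, consisting of the vectors
$(i',j',e)$ modulo $2$.

Computing $2i'j'P$ and $2i'j'P'$ from (\ref{eq-four}) in two ways each gives
$i'e\equiv i'j'\equiv j'e \pmod 2$. So no vector of $K$ has exactly two
nonzero entries. Thus $K$ meets the hyperplane of vectors of even weight
trivially, and $|K|\le2$. If $|K| = 2$, then for some $w$ one of $i',j',e$ is
odd, and (\ref{eq-four}) shows that $D$ is twice another function $G\to M$.
Then $M$ has an element of order $4$.
\end{proof}


\section{Examples}
\label{sec-ex}

Let $G$ be a group, $M$ an abelian group, and $f : G\times G\to M$ a function with
$f(g,1) = f(1,g) = 0$. The product
\[
(g,\xi)(h,\eta) = (gh,\ \xi+\eta+f(g,h))
\]
makes $G\times M$ into a loop $Q(G,f)$. It is a central extension of $M$ by $G$,
so the setting of Section \ref{sec-nuc} applies. If $f$ is extended biadditively
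to $\ZZZ G$, then $m(u,t,v) = f(u,tv) - f(ut,v)$ for $u,v\in I$.
So by Lemma \ref{lemma-m}(3), $Q(G,f)$ is universally flexible iff
\begin{equation}
\label{eq-criterion}
f(a\bar x,\ t\bar xb) = f(a\bar xt,\ \bar xb)
\qquad\mbox{for all } a,b,x,t\in G\ .
\end{equation}

We take $G = G_n$ (see Definition \ref{def-Gn}) with $n\ge3$, and $M = \FFF_2$.
Let $V$ be the span of $X$ and $Y$. For $v,w,v',w'\in V$, put
\[
\omega(v,w) = v_Xw_Y + v_Yw_X\ , \qquad
\Omega(vw,\,v'w') = \omega(v,v')\,\omega(w,w')\ \ .
\]
Then $\omega$ is alternating, and $\Omega$ extends to a symmetric bilinear form on
the homogeneous elements of degree $2$. Also let $\Delta v = v_XX^2 + v_YY^2$.

\begin{definition}
\label{def-Qn}
$Q_n = Q(G_n,f)$, where $f$ is the bilinear form on $A_n$ given by
\begin{align*}
f(u,v) &= \Omega(u_2 + \Delta u_1,\ v_2) \\
&= (u_X + u_{XX})v_{YY} + (u_Y + u_{YY})v_{XX} + u_{XY}v_{YX} + u_{YX}v_{XY}\ \ .
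\end{align*}
\end{definition}

\begin{theorem}
\label{thm-example}
For $n\ge3$, the loop $Q_n$ is universally flexible and does not have the AAIP.
In particular, $Q_3$ is a universally flexible loop of order $64$ which is not a
middle Bol loop.
\end{theorem}
\begin{proof}
Since $f$ is bilinear on $A_n$ and ignores terms of degree greater than $2$, we
may check (\ref{eq-criterion}) in $A_3$. Let $w = x_1$, $u = a\bar x$, and
$v = \bar xb$. Then
\[
u = w + (x_2 + a_1w)\ , \quad v = w + (x_2 + wb_1)\ , \quad
ut = u + wt_1\ , \quad tv = v + t_1w\ \ .
\]
Hence
\[
f(u,tv) + f(ut,v) =
\Omega(x_2 + a_1w + \Delta w,\ t_1w) + \Omega(wt_1,\ x_2 + wb_1)\ \ .
\]
The terms involving $a_1$ or $b_1$ have the factor $\omega(w,w) = 0$. Since
$t_1w + wt_1 = \omega(t_1,w)(XY+YX)$, the terms involving $x_2$ add up,
by (\ref{eq-shuffle}), to
\[
\omega(t_1,w)(x_{XY} + x_{YX}) = (t_Xw_Y + t_Yw_X)\,w_Xw_Y
= (t_X + t_Y)\,w_Xw_Y\ \ .
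\]
The remaining term is $\Omega(\Delta w,\,t_1w) = (t_X + t_Y)\,w_Xw_Y$.
So the total is $0$, and $Q_n$ is universally flexible.

Now let $g = 1+X$ and $h = 1+Y$, and let $x = (g,0)$ and $y = (h,0)$ in $Q_n$.
Since $g_2 = h_2 = 0$, we have $xy = (gh,0)$, $x\iv = (g\iv,0)$, and
$y\iv = (h\iv,0)$. Since $(h\iv)_2 + \Delta(h\iv)_1 = Y^2 + Y^2 = 0$, we also have
$y\iv x\iv = (h\iv g\iv,0)$. But
\[
f(gh,\ h\iv g\iv) = \Omega(XY + X^2 + Y^2,\ YX + X^2 + Y^2) = 1+1+1 = 1\ \ ,
\]
so $xy\cdot y\iv x\iv$ is not the identity element.
By Lemma \ref{lemma-closure}, $Q_n$ is not middle Bol.
\end{proof}

Taking direct products of $Q_3$ with cyclic groups, and using
Theorem \ref{thm-64}, we obtain:

\begin{corollary}
Among loops which are groups modulo a normal subloop of the nucleus, there is a
universally flexible loop of order $n$ which is not middle Bol iff $64\mid n$.
\end{corollary}

\begin{theorem}
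\label{thm-gloop}
$Q_4$ is a flexible G-loop of order $256$ without the AAIP.
\end{theorem}
\begin{proof}
Let $g = 1+X$ and $h = 1+Y$, and let $c$ be their commutator. The relations
$g^4 = h^4 = c^2 = 1$, together with the centrality of $c$, hold in $G_3$ and
define a group of order at most $32$, so they present $G_3$. In $G_4$, the first
three still hold, while the commutators of $c$ with $g$ and $h$ are the distinct
central involutions $1 + X^2Y + YX^2$ and $1 + Y^2X + XY^2$. So $|G_4| = 128$
and $|Q_4| = 256$.

It remains to show that $Q_4$ is a G-loop. From now on, $g$ and $h$ range over
$G_4$. Fix $r = (a,\xi_0)$ and $c = (b,\eta_0)$ in $Q_4$, and let
$f'(g,h) = f(a\bar g,\,\bar hb)$. The three bijections
\begin{align*}
(g,\xi) &\mapsto (ag,\ \xi + \xi_0 + f(a\bar g,b))\ , \\
(h,\eta) &\mapsto (hb,\ \eta + \eta_0 + f(a,\bar hb))\ , \\
(g,\zeta) &\mapsto (agb,\ \zeta + \xi_0 + \eta_0 + f(a,b))
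\end{align*}
form an isotopism from $Q(G_4,f')$ to $Q_4$, and the first two take the identity
element to $r$ and $c$. So the third is an isomorphism from $Q(G_4,f')$ to
$(Q_4)_{r,c}$. We must show that $Q(G_4,f')\cong Q_4$.

Let $e = a_1 + b_1\in V$. Let $\theta$ be the automorphism of $A_4$ which inverts
$1+X$ if $e_X = 1$ and fixes it otherwise, and which treats $1+Y$ in the same way
according to $e_Y$. It preserves $G_4$, and
\[
(g\theta)_1 = g_1\ , \qquad (g\theta)_2 = g_2 + \Lambda g_1\ ,
\qquad\mbox{where}\quad \Lambda v = e_Xv_XX^2 + e_Yv_YY^2\ \ .
\]
Since $f'(g,h) = \Omega(g_2 + a_1g_1 + \Delta g_1,\ h_2 + h_1b_1)$, we have
\begin{equation}
\label{eq-difference}
f'(g,h) + f(g\theta,h\theta) =
\Omega(a_1g_1 + \Lambda g_1,\,h_2) + \Omega(g_2,\,h_1b_1 + \Lambda h_1)
+ \psi(g_1,h_1)
\end{equation}
for some bilinear form $\psi$ on $V$. For $u,v,w\in V$,
\begin{align*}
\Omega(a_1u,\,vw) + \Omega(uv,\,wb_1) &= \omega(e,v)\,\omega(u,w)\ , \\
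\Omega(\Lambda u,\,vw) + \Omega(uv,\,\Lambda w) &=
(e_Xv_Y + e_Yv_X)(u_Xw_Y + u_Yw_X)\ \ .
\end{align*}
The two right sides are equal. So there is a linear functional $\lambda$ on $A_4$
which vanishes in degrees $0$ and $1$, and satisfies
\[
\lambda(uv) = \psi(u,v)\ , \qquad
\lambda(uvw) = \Omega(a_1u + \Lambda u,\,vw) = \Omega(uv,\,wb_1 + \Lambda w)\ \ .
\]
The right side of (\ref{eq-difference}) is then
\[
\lambda(g_1h_2 + g_2h_1 + g_1h_1) = \lambda(\bar g\bar h)
= \lambda(gh) + \lambda(g) + \lambda(h)\ \ .
\]
Hence $(g,\xi)\mapsto(g\theta,\ \xi + \lambda(g))$ is an isomorphism from
$Q(G_4,f')$ to $Q_4$.
\end{proof}

Our last example is modelled on the nilpotent analytic example in \cite{SH}.
For an odd prime $p$, let $G = \FFF_p^2$, written additively, let $M = \FFF_p$,
and let
\[
f\bigl((a_1,a_2),(b_1,b_2)\bigr) = a_1^2b_2 + a_2b_1^2\ \ .
\]
Both sides of (\ref{eq-criterion}) equal $2x_1x_2(a_1 + t_1 + b_1 + x_1)$, so
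$Q(G,f)$ is a universally flexible loop of order $p^3$. For $x = (1,0,0)$ and
$y = (0,1,0)$, we have $xx\cdot y = (2,1,4)$ and $x\cdot xy = (2,1,2)$.
Thus the loops of Theorem \ref{thm-odd} need not be diassociative.


\begin{thebibliography}{99}

\bibitem{AS} M. A. Akivis and A. M. Shelekhov,
\textit{Geometry and Algebra of Multidimensional Three-Webs},
Kluwer, Dordrecht, 1992.

\bibitem{BAS} A. S. Basarab, A class of LK-loops (Russian),
\textit{Mat. Issled.} 120 (1991) 3--7.

\bibitem{BEL} V. D. Belousov,
\textit{Foundations of the Theory of Quasigroups and Loops} (Russian),
Nauka, Moscow, 1967.

\bibitem{EM} S. Eilenberg and S. MacLane,
Algebraic cohomology groups and loops,
\textit{Duke Math. J.} 14 (1947) 435--463.

\bibitem{FN} M. Funk and P. T. Nagy,
On collineation groups generated by Bol reflections,
\textit{J. Geom.} 48 (1993) 63--78.

\bibitem{GRA} E. G. Goodaire and D. A. Robinson,
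A class of loops which are isomorphic to all loop isotopes,
\textit{Canadian J. Math.} 34 (1982) 662--672.

\bibitem{GRB} E. G. Goodaire and D. A. Robinson,
Some special conjugacy closed loops,
\textit{Canadian Math. Bull.} 33 (1990) 73--78.

\bibitem{PL} M. K. Kinyon,
Universally flexible loop that is not middle Bol,
problem proposed at Loops '03, Prague, 2003; recorded in
\textit{Problems in loop theory and quasigroup theory}, Wikipedia.

\bibitem{KKP} M. K. Kinyon, K. Kunen, and J. D. Phillips,
Diassociativity in conjugacy closed loops,
\textit{Comm. Algebra} 32 (2004) 767--786; arXiv:math/0209279.

\bibitem{MKS} W. Magnus, A. Karrass, and D. Solitar,
\textit{Combinatorial Group Theory}, Interscience, New York, 1966.

\bibitem{PF} H. O. Pflugfelder,
\textit{Quasigroups and Loops: Introduction},
Heldermann Verlag, Berlin, 1990.

\bibitem{SH} A. M. Shelekhov,
Analytic solutions of the functional equation $(xy)x = x(yx)$ (Russian),
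\textit{Mat. Zametki} 50, no.~4 (1991) 132--140.

\bibitem{SI} S. Sidki, On weak permutability between groups,
\textit{J. Algebra} 63 (1980) 186--225.

\bibitem{SY1} P. N. Syrbu, Loops with universal elasticity,
\textit{Quasigroups and Related Systems} 1 (1994) 57--65.

\bibitem{SY2} P. N. Syrbu, On loops with universal elasticity,
\textit{Quasigroups and Related Systems} 3 (1996) 41--54.

\end{thebibliography}
\end{document}
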